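\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Og}{\mathrm O_G}
\newcommand{\TO}{\widetilde{\mathrm O}^+}
\newcommand{\Hp}{H^{\mathrm{pr}}}
\newcommand{\latt}[1]{\langle #1\rangle}

\begin{document}
\title{The Kodaira dimension of all moduli spaces of polarised O'Grady tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Kodaira dimension of every moduli space of polarised irreducible symplectic manifolds of O'Grady's ten-dimensional type. The moduli space is uniruled for the split polarisations of Beauville degree $2$, $4$, $8$ and the non-split polarisations of degree $12$, $30$, $48$. In all other cases it is of general type.
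\end{abstract}

\section{Introduction}

O'Grady's tenfolds form one of the known deformation classes of irreducible symplectic manifolds. A polarisation on such a manifold has two invariants: its Beauville degree $2d$, and its type, which is split or non-split. For each choice that occurs there is an irreducible moduli space of dimension $21$, birational to an orthogonal modular variety.

Gritsenko, Hulek and Sankaran \cite{GHS3} proved that the split moduli space is of general type if $d$ is not a power of $2$. Ma's finiteness theorem \cite{Ma1} implies that only finitely many powers of $2$ can be exceptions, but does not identify them. In the non-split case general type was proved for $2d=66$ in \cite{GHS3}, and for all $2d\ge66$ by Barros, Beri, Brakkee and Flapan \cite{BBBF}. It was conjectured in \cite{GHS3} that the split spaces with $2d=2,4,8$ are not of general type, and Kodaira dimension $-\infty$ was predicted there for the non-split spaces with $2d=12,30,48$.

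In this paper we complete the classification. These six spaces are uniruled, and all the others are of general type (Theorem~\ref{main}). We do not prove the stronger conjecture of \cite{GHS3} that the three non-split spaces are unirational.

The obstacle for $d=2^n$ in \cite{GHS3} is that the quasi pull-backs of small weight of the Borcherds form $\Phi_{12}$ constructed there are modular only for a subgroup of index $2$ in the modular group. In Section~\ref{sec-gt} we skew-symmetrise them, and use the $27$ minuscule weights of $E_6$ to show that the result is not zero.

Uniruledness takes more work. Gritsenko and Hulek \cite{GH} proved uniruledness of some modular varieties by means of reflective modular forms. Peterson \cite{Pe} proposed using the degree of the ramification divisor, and this was developed in \cite{BBFW} and \cite{Ba}. Degrees are used to bound slopes of effective divisors in \cite{BHK}. In our situation this method works if the divisor defined by the roots has degree greater than $21$. That is so for $2d=2$ and $12$, but for $2d=30$, $4$, $48$, $8$ the degree is only about $20.1$, $18.3$, $15.9$, $13.0$.

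We therefore restrict a hypothetical pluricanonical form to a chain of modular subvarieties of dimensions $20$, $19$ and $18$, keeping track of its zeros. For $2d=4$ the resulting degree inequalities are already contradictory. For $2d=8$, $30$, $48$ the chain ends at the moduli space of K3 surfaces in $\PP^5$ containing a rational curve of degree $8$. An explicit pencil of these surfaces supplies the inequality that is needed. The method is set up in Section~\ref{sec-slope}, the pencil is constructed in Section~\ref{sec-pencil}, and the chains are given in Section~\ref{sec-six}.

\section{Polarisations and modular groups}

The Beauville lattice of an O'Grady tenfold is $L_A=3U\oplus2E_8(-1)\oplus A_2(-1)$. Let $h\in L_A$ be primitive with $h^2=2d>0$, and put $L_h=h^\perp$. For an even lattice $M$ of signature $(2,n)$ we write $\cD(M)$ for the associated hermitian domain, $D(M)=M^\vee/M$ for the discriminant group, and $\TO(M)$ for the group of isometries that preserve $\cD(M)$ and act trivially on $D(M)$. A vector $v$ of negative square defines the divisor $\cD_v=\{[Z]\in\cD(M)\mid (Z,v)=0\}$ and the reflection $\sigma_v$.

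By the Torelli theorem (\cite{Ve}, \cite{Mar}) and Onorati's computation of the monodromy group \cite{On}, the moduli space $\cM_h$ of O'Grady tenfolds with polarisation of type $h$ is irreducible and is open in
$$X_h=\mathrm O^+(L_A,h)\backslash\cD(L_h);$$
see \cite[\S8]{BBBF}. There are two cases \cite[Theorem 3.1 and Lemma 3.4]{GHS3}. In the \emph{split} case $(h,L_A)=\ZZ$, every $d\ge1$ occurs, and
$$L_h\cong L_{A,2d}=2U\oplus2E_8(-1)\oplus A_2(-1)\oplus\latt{-2d}.$$
The modular group is the subgroup $\Og(L_{A,2d})$ of $\mathrm O^+(L_{A,2d})$ acting trivially on $D(\latt{-2d})$. It contains $\TO(L_{A,2d})$ with index $2$, and the other coset contains the reflections in the $(-6)$-vectors of $A_2(-1)$. In the \emph{non-split} case $(h,L_A)=3\ZZ$ and $2d\equiv12\bmod18$. Then $D(L_h)$ is cyclic of order $2d/3$ and the modular group is $\TO(L_h)$.

\begin{theorem}\label{main}
The moduli space $\cM_h$ is uniruled if $h$ is split of degree $2$, $4$ or $8$, or non-split of degree $12$, $30$ or $48$. For every other polarisation $\cM_h$ is of general type.
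\end{theorem}

The split cases with $d\ne2^n$ are \cite[Theorem 4.1]{GHS3}, and the non-split cases with $2d\ge66$ are \cite[Theorem 1.2]{BBBF}. The remaining cases follow from Theorems~\ref{thm-gt} and~\ref{thm-uni} below.

\section{Skew-symmetric cusp forms and the weights of $E_6$}\label{sec-gt}

\begin{theorem}\label{thm-gt}
If $h$ is split and $d=2^n$ with $n\ge3$, then $X_h$ is of general type.
\end{theorem}

We use the low weight cusp form trick (\cite[Theorem 1.1]{GHS1}, \cite[Theorem 1.2]{Ma2}). It says that $X_h$ is of general type if $\Og(L_{A,2d})$ has no irregular cusp and has a non-zero cusp form of weight less than $21$ and character $\det$ that vanishes on the ramification divisor. By \cite[\S4]{Ma2} this group has irregular cusps only for $d=4$.

In this section root lattices are positive definite, and we suppress the change of sign. Let $\alpha_i$ and $\omega_i$ be the simple roots and fundamental weights of $E_6=(A_2)^\perp_{E_8}$, in Bourbaki's numbering. Put
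\begin{align*}
l_{16}&=\omega_1+\omega_2+\omega_3=4\alpha_1+5\alpha_2+7\alpha_3+9\alpha_4+6\alpha_5+3\alpha_6,\\
l_{32}&=\omega_1+\omega_2+2\omega_5=5\alpha_1+7\alpha_2+9\alpha_3+13\alpha_4+10\alpha_5+5\alpha_6.
\end{align*}
Then $l_{2d}^2=2d$, and the roots of $E_6$ orthogonal to $l_{2d}$ form the systems $A_3$ and $A_2+A_1$ respectively. Each $l=l_{2d}$ is primitive in $E_6^\vee$, so it defines a primitive embedding of $L_{A,2d}$ in $II_{2,26}=2U\oplus3E_8(-1)$.

The quasi pull-back $F_l$ of $\Phi_{12}$ is a cusp form for $\TO(L_{A,2d})$ with character $\det$, of weight $18$ or $16$ respectively \cite[\S4 and Proposition 5.7]{GHS3}. Its order along $\cD_v$ is the number of pairs $\pm r$ of roots of $II_{2,26}$ whose projection to $L_{A,2d}\otimes\QQ$ is a non-zero multiple of $v$.

The roots of $E_8$ outside $A_2\oplus E_6$ are the vectors $\pm(\varepsilon+w)$. Here $\varepsilon$ is one of three vectors of square $2/3$ in a fixed class of $D(A_2)$, and $w$ is one of the $27$ vectors in $W(E_6)\omega_1$. Fix one $\varepsilon$, and let $\sigma$ be the reflection in the $6$-vector $3\varepsilon$.

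\begin{lemma}\label{lem-skew}
For $l=l_{16}$ and $l=l_{32}$ we have $F_l\circ\sigma\ne F_l$.
\end{lemma}
\begin{proof}
For $j\ne0$ put $v_j=\varepsilon+\frac j{2d}l$. A root projecting to a multiple of $v_j$ lies in the last copy of $E_8$. Hence the order of $F_l$ along $\cD_{v_j}$ is
$$n_j=\#\{w\in W(E_6)\omega_1\mid (w,l)=j\}.$$
As $\sigma(v_j)=-v_{-j}$, it suffices to find $j$ with $n_j\neq n_{-j}$. Since $l$ is dominant, $(w,l)$ is maximal exactly on the orbit of $\omega_1$ under the stabiliser of $l$ in $W(E_6)$, and minimal exactly on the orbit of $-\omega_6$. For $l_{16}$ the extreme values are $4$ and $-3$, so $n_4=1$ and $n_{-4}=0$. For $l_{32}$ they are $\pm5$. The stabiliser is generated by the reflections in $\alpha_3,\alpha_4,\alpha_6$, so $n_5=1$ and $n_{-5}=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gt}]
Let $2d=16$ or $32$. By Lemma~\ref{lem-skew}, $F=F_l-F_l\circ\sigma$ is a non-zero cusp form for $\Og=\Og(L_{A,2d})$ with character $\det$ and weight less than $21$. The ramification divisor consists of the $\cD_r$ with $\sigma_r\in\Og$ or $-\sigma_r\in\Og$ \cite[Corollary 2.13]{GHS1}. In the first case $F$ vanishes on $\cD_r$ because of its character.

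In the second case the orthogonal complement of $L_{A,2d}\cap r^\perp$ in $II_{2,26}$ has rank $6$ and determinant dividing $12$, and so has at least $30$ roots. This is shown in the proofs of \cite[Lemma 4.5 and Corollary 4.6]{GHS3}, independently of the choice of $l$. At most $12$ roots are orthogonal to $L_{A,2d}$, so $F_l$ vanishes on $\cD_r$. The set of these $r$ is $\sigma$-invariant, so $F$ vanishes on $\cD_r$ too. This proves the cases $d=8$ and $16$.

Doubling the generator of $\latt{-2d}$ embeds $L_{A,8d}$ in $L_{A,2d}$. An element of $\Og(L_{A,8d})$ acts trivially on $D(\latt{-8d})$, so it preserves this overlattice and lies in $\Og(L_{A,2d})$. Thus the modular variety of degree $8d$ is a finite cover of that of degree $2d$, and the theorem follows by induction.
\end{proof}

\section{Slopes of modular forms and degrees of Heegner divisors}\label{sec-slope}

From now on $M$ is an even lattice of signature $(2,n)$ with $n\ge18$, such that $D(M)$ has at most four generators. By \cite[\S1.13]{Ni} it contains $2U$, and it is determined by $n$ and its discriminant form. It is convenient to put
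$$q(x)=-\tfrac12(x,x),\qquad b(x,y)=-(x,y),$$
so that the roots are the $r\in M$ with $q(r)=1$. A \emph{modular form on $M$} will mean a non-zero holomorphic modular form for $\TO(M)$ with trivial character.

For $\gamma\in D(M)$ and $m>0$ with $m\equiv q(\gamma)\bmod\ZZ$, we have the Heegner divisor
$$H(m,\gamma)=\sum_{v\in\gamma,\ q(v)=m}\cD_v$$
on $\cD(M)$. Let $\Hp(m,\gamma)$ be the same sum over those $v$ that are primitive in $M^\vee$. Such $v$ exist because $M\supset U$, and they form one $\TO(M)$-orbit by the Eichler criterion \cite[Proposition 3.3]{GHS2}. Both divisors are reduced if $2\gamma\ne0$, and have multiplicity $2$ otherwise. The divisors $H(m,\gamma)$ and $H(m',\gamma')$ have no common component if $m/m'$ is not a rational square, or if $m=m'$ and $\gamma'\ne\pm\gamma$.

Let $R=\frac12H(1,0)$ be the reduced divisor defined by the roots. The \emph{slope} $s(M)$ is the infimum of $k/a$ over all modular forms on $M$ of weight $k$ that vanish to order at least $a>0$ along $R$.

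\begin{lemma}\label{lem-uni}
If $s(M)>n$, then $\TO(M)\backslash\cD(M)$ is uniruled.
\end{lemma}
\begin{proof}
Let $Y$ be a resolution of the Baily--Borel compactification. The $\QQ$-line bundle $\lambda$ of modular forms of weight $1$ is big on $Y$. If $Y$ is not uniruled, then $K_Y$ is pseudo-effective \cite{BDPP}. So for any rational $\eta>0$ and sufficiently divisible $a$ there is a non-zero section of $a(K_Y+\eta\lambda)$. Pull it back to $\cD(M)$, first outside a subset of codimension $2$. We obtain a modular form of weight $a(n+\eta)$. Reflections in roots lie in $\TO(M)$, so the quotient map ramifies along $R$ and the form vanishes there to order at least $a$. Hence $s(M)\le n+\eta$.
\end{proof}

Let $\Omega$ be the Chern form of the Petersson metric in weight $1$. For a $\TO(M)$-invariant divisor $\Delta$ on $\cD(M)$ put
$$\deg\Delta=\int_{\Gamma\backslash\Delta}\Omega^{n-1}\Big/\int_{\Gamma\backslash\cD(M)}\Omega^n,$$
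where $\Gamma$ is any neat subgroup of finite index. Effective divisors have non-negative degree. By \cite[Theorem 1]{Br},
\begin{equation}\label{eq-wt}
\deg(\operatorname{div}F)=k\quad\text{for every modular form $F$ of weight $k$.}
\end{equation}
The series $\mathfrak e_0-\sum\deg H(m,\gamma)\,e^{2\pi im\tau}\mathfrak e_\gamma$ is the Eisenstein series of weight $\kappa=1+n/2$ attached to $M$ (\cite[Theorem I]{Ku}; see also \cite{BKn}). Its coefficients are computed in \cite{BKs}. Writing the product of local densities as a singular series, we get
\begin{equation}\label{eq-deg}
\deg H(m,\gamma)=\frac{\theta_n m^{n/2}}{\sqrt{|D(M)|}}\sum_{c\ge1}c^{-2\kappa}\sum_{j\in(\ZZ/c)^*}\ \sum_{x\in M/cM}e^{2\pi ij(q(x+\gamma)-m)/c},
\end{equation}
where $\theta_n=(2\pi)^\kappa/\Gamma(\kappa)$. The normalisation is important below: all multiplicities are taken on $\cD(M)$, not on the quotient. As a check, for $II_{2,26}$ the Eisenstein series is $1-24e^{2\pi i\tau}-\cdots$, so $\deg R=12$, the weight of $\Phi_{12}$.

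\begin{lemma}\label{lem-deg}
We have $\deg H(m,\gamma)\ge\deg\Hp(m,\gamma)\ge0.995\,\theta_nm^{n/2}/\sqrt{|D(M)|}$.
\end{lemma}
\begin{proof}
The radical of $b$ on $M/cM$ is isomorphic to the $c$-torsion of $D(M)$, which has order at most $c^4$. So the innermost Gauss sum in \eqref{eq-deg} has absolute value at most $c^{\kappa+2}$. As $\kappa\ge10$, the sum over $c$ differs from $1$ by at most
$$\sum_{c\ge2}(c-1)c^{-8}=\zeta(7)-\zeta(8)<0.0043.$$
An imprimitive $v$ is $cv_0$ with $c\ge2$ and $q(v_0)=m/c^2$, and $v_0$ lies in one of at most $c^4$ classes. Relative to the main term, these vectors contribute at most $1.0043\sum_{c\ge2}c^{4-n}<0.0001$.
\end{proof}

To two decimal places, $\theta_{18},\dots,\theta_{21}$ are $264.26$, $212.11$, $166.04$, $126.92$. Lemma~\ref{lem-deg} gives the following lower bounds.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
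n&|D(M)|&\deg R&m:\ \deg\Hp(m,\gamma)\\\hline
21&6&25&\\
21&16&15.7&\frac{27}{32}:\ 5.2\\
20&27&15&\frac43:\ 500\\
20&43&12.5&\frac{31}{43}:\ 0.9,\qquad\frac{36}{43}:\ 4.2,\qquad\frac{38}{43}:\ 7\\
19&32&18.6&\frac{11}{16}:\ 1.05,\qquad\frac34:\ 2.4\\
18&48&18.9&\frac23:\ 0.98
\end{array}
\end{equation}

Now let $v\in M^\vee$ be primitive with $q(v)=m>0$, and put $M_v=M\cap v^\perp$. The orthogonal projection $x\mapsto x'$ maps $M^\vee$ onto $M_v^\vee$, and
\begin{equation}\label{eq-proj}
q(x')=q(x)-\frac{b(x,v)^2}{4m},\qquad |D(M_v)|=2m\,|D(M)|.
\end{equation}
The group $D(M_v)$ needs at most one more generator than $D(M)$. Since $b(M,v)=\ZZ$, there is a class $\beta_v\in D(M_v)$ such that the projections of the $x\in M$ with $b(x,v)=j$ are exactly the vectors in $j\beta_v$. It satisfies $q(\beta_v)\equiv-1/(4m)$.

If a modular form $F$ has order exactly $\mu\ge0$ along $\cD_v$, we put
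$$F_v=\bigl(F(Z)/(Z,v)^\mu\bigr)\big|_{\cD_v}.$$
This is the quasi pull-back of \cite{BKPS} and \cite[\S8]{GHS4}.

\begin{lemma}\label{lem-res}
Suppose that $m>1/4$, and that $F$ has weight $k$ and order at least $a$ along $R$. Then $F_v$ is a modular form on $M_v$ of weight $k+\mu$. It has order at least $a$ along the root divisor of $M_v$, and order at least $a+\mu$ along each component of $H(1-\frac1{4m},\beta_v)$.
\end{lemma}
\begin{proof}
Every element of $\TO(M_v)$ extends to an element of $\TO(M)$ fixing $v$. This gives modularity. Zeros of $F$ along distinct divisors $\cD_x\ne\cD_v$ restrict to zeros of $F_v$, and their orders add. In particular this applies to the roots of $M_v$. A vector in $\beta_v$ with $q=1-\frac1{4m}$ is the projection $r'$ of a root $r\in M$ with $b(r,v)=1$. The divisors $\cD_r$ and $\cD_{v-r}$ are distinct, and both cut out $\cD_{r'}$ on $\cD_v$. The form $F$ has order at least $a$ along the first. It has order $\mu$ along the second, because $v-r=\sigma_r(v)$.
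\end{proof}

\begin{lemma}\label{lem-step}
Let $\gamma$ be the class of $v$. Suppose that $2\gamma\neq0$ and that $m>1/4$ is not a rational square. If $\deg R\ge\rho$ and $\deg\Hp(m,\gamma)\ge p>0$, then
$$s(M)\ge\frac{\rho+p\,s(M_v)}{1+p}.$$
\end{lemma}
\begin{proof}
By \eqref{eq-wt} we have $k\ge\rho a+p\mu$, and by Lemma~\ref{lem-res} we have $k+\mu\ge s(M_v)a$. Eliminate $\mu$.
\end{proof}

\section{Rational octic curves and a pencil of K3 surfaces}\label{sec-pencil}

Embed $P=\ZZ g\oplus\ZZ y\cong\latt8\oplus\latt{-10}$ primitively in the K3 lattice, and let $T=P^\perp$, of signature $(2,18)$. Let $x$ be a vector of the K3 lattice with $x\cdot g=i$ and $x\cdot y=j$. The class of its projection $x_T\in T^\vee$ depends only on $(i,j)$. This identifies $D(T)$ with $\ZZ/8\oplus\ZZ/10$, and
\begin{equation}\label{eq-T}
q(x_T)=\frac{i^2}{16}-\frac{j^2}{20}-\frac{x^2}2.
\end{equation}
Let $\gamma_0\in D(T)$ be the class $(4,-3)$.

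\begin{theorem}\label{thm-pencil}
Let $F$ be a modular form on $T$ of weight $k$, with order at least $a$ along $R$ and at least $a'$ along $H(\frac{11}{20},\gamma_0)$. Then $k\ge22a+a'$.
\end{theorem}

We shall evaluate $F$ on a pencil of K3 surfaces. Counting intersections of pencils with Heegner divisors is a familiar technique (\cite{BKPS}, \cite{MP}), and complete intersections through a given rational curve are used in a similar way to parametrise K3 surfaces in \cite{FHM}.

A very general point of $\cD(T)$ is not a zero of $F$, and is the period point of a K3 surface $S$ with Picard lattice $P$. No root of $P$ is orthogonal to $g$, so we may take $g$ to be ample. The lattice $P$ has no isotropic vectors, $g$ is primitive, and all degrees of curves on $S$ are divisible by $8$. By \cite{SD}, $g$ embeds $S$ in $\PP^5$ as the complete intersection defined by a three-dimensional space $W_S$ of quadrics.

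The classes $g+y$ and $g-y$ have square $-2$ and degree $8$. They are therefore represented by smooth rational curves $C_1$ and $C_2$. The curve $C_1$ spans $\PP^5$, because $g-C_1$ is not effective. Since $2g-C_1=C_2$, the space $W$ of quadrics containing $C_1$ has dimension $4$, and its base scheme is $B=C_1\cup C_2$.

Smooth rational octics in $\PP^5$ form an irreducible family $\mathcal H$ of dimension $50$. The embedded surfaces $S$ depend on $18+35=53$ parameters, and those containing a given $C_1$ depend on at most $3$. So we may assume that $C_1$ is general in $\mathcal H$.

Choose a general two-dimensional subspace $W_0\subset W_S$. Its zero locus $V$ is a smooth threefold, and $W/W_0$ defines a pencil of anticanonical surfaces $S_t\subset V$ with base curve $B$. One member is $S$. In the $\PP^3$ of nets of quadrics in $W$, the pencil is a general line through the point $W_S$.

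\begin{lemma}\label{lem-An}
Every $S_t$ is normal and has only singularities of type $A_n$.
\end{lemma}
\begin{proof}
All $S_t$ are smooth at the smooth points of $B$. For $p\in C_1\cap C_2$ there is, up to scalar, exactly one quadric $Q_p\in W$ singular at $p$. The only member singular at $p$ is $V\cap Q_p$. Since $C_1$ spans $\PP^5$, the rank of $Q_p$ is at least $3$, so its vertex has dimension at most $2$. The vertex meets $S$ in a finite set, as $S$ contains no line or conic. Hence it meets the general $V$ in a finite set, and $V\cap Q_p$ has isolated singularities by Bertini's theorem.

The quadratic part of $Q_p$ at $p$ is non-zero on $T_pS$, because $B=S\cap Q_p$ has multiplicity $2$ at $p$. So it has rank at least $2$ on the general three-dimensional space $T_pV\supset T_pS$, and $p$ is of type $A_n$ on $V\cap Q_p$. The other members are smooth along the ample divisor $B$, so they also have isolated singularities. Thus every $S_t$ is normal, with only $A_n$ points on $B$.

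An isolated surface singularity not of type $A_n$ either has embedding dimension at least $4$, or is a hypersurface singularity whose quadratic part has rank at most $1$. At a given point of $\PP^5$ these impose $3+8$ and $3+3+3$ conditions on a net of quadrics. So the normal complete intersections $S'$ with such a singularity form a family of dimension at most $54-9+5=50$.

Consider pairs $(C,S')$ with $S'$ in this family, $C\in\mathcal H$ and $C\subset S'$, such that $S'$ has only $A_n$ points on $C$. On the minimal resolution of $S'$ the curve $C$ has square $-2$, so it is rigid. These pairs therefore form a family of dimension at most $50$, and the general curve $C_1$ occurs in only finitely many of them. A general line through $W_S$ avoids the corresponding nets.
\end{proof}

\begin{lemma}\label{lem-ell}
Some smooth member $S_0$ of the pencil contains a curve $E$ with $E^2=0$, $E\cdot g=4$ and $E\cdot C_1=1$.
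\end{lemma}
\begin{proof}
Identify the linear forms on $\PP^5$ with a six-dimensional space $A$ of binary octics in the coordinates $z_0,z_1$ of $C_1$. This is a general point of a Grassmannian of dimension $18$. The requirement $z_0f,z_1f\in A$ imposes six linear conditions on a septic $f$, so it has two independent solutions $f_1,f_2$.

If the four forms $z_if_j$ are dependent, then $f_1,f_2$ have a common sextic factor, and such spaces $A$ depend on at most $6+9=15$ parameters. If the four forms are independent but $f_1,f_2$ have a common zero, there are at most $11+6=17$ parameters. So neither happens. The determinant of the matrix $(z_if_j)$ of linear forms is then a quadric $Q_0\in W$ of rank $4$, whose vertex line misses $C_1$. One ruling of $Q_0$ defines a map to $\PP^1$, regular off the vertex, which restricts to $[z_0:z_1]$ on $C_1$.

Every hyperplane section of $S$ is integral and spans its hyperplane, whereas $Q_0$ has reducible hyperplane sections. Hence $Q_0\notin W_S$, and $B=S\cap Q_0$. A point of $S$ on the vertex would be singular on $B$, and so would lie on $C_1$. Thus the vertex misses $S$, and it misses the general $V$. In particular $Q_0$ is none of the $Q_p$, so $W_0+\CC Q_0$ contains no $Q_p$ for general $W_0$. By Bertini's theorem $S_0=V\cap Q_0$ is smooth. The ruling gives a morphism $S_0\to\PP^1$ whose general fibre is a quartic curve $E=V\cap\PP^3$, and $C_1$ is a section.
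\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pencil}]
Blow up $V$ along $C_1$. The strict transform of $S$ is isomorphic to $S$, and the other members cut out $C_2$ on it. So the base scheme is now a smooth rational curve, along which all members are smooth. Blowing it up gives a smooth threefold $\widetilde V$ and a morphism $f\colon\widetilde V\to\PP^1$ with anticanonical fibres $\widetilde S_t$. Hence $f_*\omega_{\widetilde V/\PP^1}\cong\cO(1)$.

The map $\widetilde S_t\to S_t$ is an isomorphism except over singular points in $C_1\cap C_2$. Over such a point the exceptional curve is irreducible and meets the second centre, where the surface is smooth. So $\widetilde S_t$ is normal. It is crepant over $S_t$, and by Lemma~\ref{lem-An} it has only $A_n$ points. Let $A_{n_1},A_{n_2},\dots$ be the singularities of all the fibres. A smooth intersection of two quadrics in $\PP^5$ has Euler number $0$, and each blow-up adds $2$. Therefore
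$$4=e(\widetilde V)=2\cdot24-\sum n_i,\qquad\text{so}\qquad\sum n_i=44.$$

The classes $g$ and $C_1$ come from divisors on $\widetilde V$. So the vanishing cycles lie in $T$, and the monodromy acts on $T$ through $\TO(T)$. Evaluating $F$ on periods gives a section $\varphi$ of $\cO(k)$ over the smooth fibres, and $\varphi$ is non-zero at $S$.

Let $t$ be a local parameter at a singular fibre. After a finite base change there is a simultaneous resolution. So the period vector $Z$ of a generator of $f_*\omega_{\widetilde V/\PP^1}$ is holomorphic in a root of $t$, with $[Z(0)]\in\cD(T)$. An $A_n$ point gives $n(n+1)/2$ pairs of roots $\pm r\in T$ with $(Z(0),r)=0$. Since $\widetilde V$ is smooth, the local monodromy acts on these roots as a Coxeter element, of order $n+1$. Hence $(Z,r)$ is a power series in $t^{1/(n+1)}$ without constant term. Near $Z(0)$ the form $F$ is divisible by the product of all the $(Z,r)^a$. So $\varphi$ extends holomorphically, and each $A_n$ point contributes at least $an/2$ to its order. The singular fibres thus give at least $22a$ zeros.

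The curve $E$ of Lemma~\ref{lem-ell} has $E\cdot y=-3$. By \eqref{eq-T}, $E_T\in\gamma_0$ and $q(E_T)=11/20$. So $\varphi$ also vanishes to order at least $a'$ at the smooth fibre $S_0$. As $\varphi$ has exactly $k$ zeros, the theorem follows.
\end{proof}

\section{The six small polarisations and a lattice of determinant $72$}\label{sec-six}

\begin{theorem}\label{thm-uni}
If $h$ is split of degree $2$, $4$ or $8$, or non-split of degree $12$, $30$ or $48$, then $s(L_h)>21$. Hence $\TO(L_h)\backslash\cD(L_h)$ and $X_h$ are uniruled.
\end{theorem}

The second assertion follows from the first by Lemma~\ref{lem-uni}, because $X_h$ is a finite quotient of $\TO(L_h)\backslash\cD(L_h)$. For $2d=2$ we have $s(L_h)\ge\deg R\ge25$ by \eqref{eq-wt} and \eqref{table}. The other cases are Lemmas~\ref{lem-8}--\ref{lem-4}.

We write $M_{72}$ for the even lattice of signature $(2,19)$ whose discriminant group is cyclic of order $72$, with a generator satisfying $q\equiv5/144$. Multiplying this generator by $7$ and by $23$ gives generators with $q\equiv101/144$ and $53/144$. An element with any of these three values has order divisible by $72$. So an even lattice $M$ of signature $(2,19)$ with $|D(M)|=72$ is isomorphic to $M_{72}$ as soon as one of the three values occurs.

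\begin{lemma}\label{lem-72}
We have $s(M_{72})\ge23$.
\end{lemma}
\begin{proof}
Take $e\in\gamma_0$ with $q(e)=11/20$. Adjoin to $T\otimes\QQ$ an orthogonal vector $u$ with $q(u)=9/20$. Then $M=T+\ZZ(e+u)$ is an even lattice. The vector $v=\frac{10}9u$ has $b(v,e+u)=1$, so it is primitive in $M^\vee$. We have $q(v)=5/9$, $M_v=T$ and $\beta_v=\gamma_0$, and $|D(M)|=72$ by \eqref{eq-proj}. If $\xi\in T^\vee$ has class $(1,5)$, then $b(\xi,e)\in\ZZ$. So $\xi+v\in M^\vee$, and
$$q(\xi+v)\equiv\tfrac1{16}-\tfrac54+\tfrac59\equiv\tfrac{53}{144}.$$
Thus $M\cong M_{72}$. Let $F$ be a modular form on $M$ of weight $k$, with order at least $a$ along $R$ and order $\mu$ along $\cD_v$. Lemma~\ref{lem-res} and Theorem~\ref{thm-pencil} give $k+\mu\ge22a+(a+\mu)$.
\end{proof}

\begin{lemma}\label{lem-8}
We have $s(L_{A,8})>21.1$.
\end{lemma}
\begin{proof}
Put $L=L_{A,8}$. On $D(L)=\ZZ/3\oplus\ZZ/8$ we have $q(i,j)\equiv i^2/3+j^2/16$. Choose $v$ in the class $(1,3)$ with $q(v)=43/48$. Every such vector is primitive, since $q(L^\vee)\subset\frac1{48}\ZZ$. The group $D(L_v)$ has order $43$ and is generated by $\beta=\beta_v$, and
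$$q(\beta)\equiv\tfrac{31}{43},\qquad q(2\beta)\equiv\tfrac{38}{43},\qquad q(13\beta)\equiv\tfrac{36}{43}.$$

Let $F$ be a modular form on $L$ of weight $k$, with order at least $a$ along $R$ and order $\mu$ along $\cD_v$. By Lemma~\ref{lem-res}, $F_v$ has weight $k+\mu$, order at least $a$ along $R$, and order at least $a+\mu$ along $H(\frac{31}{43},\beta)$.

It also has order at least $\mu$ along $H(\frac{38}{43},2\beta)$. Indeed, a vector in $2\beta$ with $q=38/43$ is the projection $x'$ of some $x\in L$ with $b(x,v)=q(x)=2$. Then $v-x$ has the same class and length as $v$. So $F$ has order $\mu$ along $\cD_{v-x}$, which cuts out $\cD_{x'}$ on $\cD_v$.

Finally, take a primitive $w\in13\beta$ with $q(w)=36/43$, and let $\nu$ be the order of $F_v$ along $\cD_w$. The orthogonal complement of $w$ in $L_v$ has discriminant group of order $72$, and $q(\beta_w)\equiv-43/144\equiv101/144$. So it is $M_{72}$, and Lemmas~\ref{lem-res} and~\ref{lem-72} give
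$$k+\mu+\nu\ge23a.$$
The divisors $R$, $H(\frac{31}{43},\beta)$, $H(\frac{38}{43},2\beta)$ and $\Hp(\frac{36}{43},13\beta)$ are reduced and have no common components. By \eqref{eq-wt} and \eqref{table},
$$k+\mu\ge12.5a+0.9(a+\mu)+7\mu+4.2\nu.$$
Eliminating $\nu$ gives $5.2k\ge110a+2.7\mu$. Hence $s(L)\ge110/5.2>21.1$.
\end{proof}

\begin{lemma}\label{lem-ns}
If $h$ is non-split of degree $12$, $30$ or $48$, then $s(L_h)>21.7$.
\end{lemma}
\begin{proof}
Put $\delta=|D(L_h)|=2d/3\in\{4,10,16\}$. A vector $x\in L_A$ with $(x,h)=3$ projects to a class $\gamma\in D(L_h)$ with $q(\gamma)\equiv3/(2\delta)$. We have $6\gamma\ne0$, since $18/\delta\notin\ZZ$. Take a primitive $v\in3\gamma$ with $q(v)=27/(2\delta)$, and put $M=(L_h)_v$. Then $|D(M)|=27$, and $q(\beta_v)\equiv-\delta/54$ is congruent to $5^2/27$, $7^2/27$ or $10^2/27$. So in each case $D(M)$ has a generator $\gamma_1$ with $q(\gamma_1)\equiv1/27$.

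Take a primitive $w\in12\gamma_1$ with $q(w)=4/3$, so that $|D(M_w)|=72$. As $x$ runs through $\gamma_1$, the product $b(x,w)$ takes every value in $\frac89+\ZZ$. If $b(x,w)=-1/9$, then \eqref{eq-proj} gives $q(x')\equiv\frac1{27}-\frac1{432}=\frac5{144}$. Thus $M_w\cong M_{72}$. Using Lemma~\ref{lem-step} twice, with Lemma~\ref{lem-72} and \eqref{table}, we get
$$s(M)\ge\frac{500\cdot23}{501}>22.9,\qquad s(L_h)\ge\frac{15.7+5.2\cdot22.9}{6.2}>21.7.$$
The bounds $15.7$ and $5.2$ for $\delta=16$ also hold for $\delta=10$ and $4$, because the estimates of Lemma~\ref{lem-deg} increase as $\delta$ decreases.
\end{proof}

The last case does not use the pencil.

\begin{lemma}\label{lem-4}
We have $s(L_{A,4})>21.2$.
\end{lemma}
\begin{proof}
Put $N_0=L_{A,4}$. Its discriminant form takes the value $\frac13+\frac12$, so there is a $u\in N_0^\vee$, orthogonal to $2E_8(-1)$, with $q(u)=-1/6$. Let $r_1,r_2,r_3$ be pairwise orthogonal simple roots of $E_8(-1)$, and put $v_i=u+r_i$. Then $b(v_i,v_j)=2\delta_{ij}-\frac13$, and there are $x_i\in E_8(-1)$ with $b(x_i,v_j)=\delta_{ij}$.

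Let $N_i$ be the orthogonal complement of $v_1,\dots,v_i$ in $N_0$. The projection $\bar v_i$ of $v_i$ to $N_{i-1}^\vee$ is primitive, since $b(x_i,\bar v_i)=1$. For $i=1,2,3$ we have $q(\bar v_i)=\frac56,\frac45,\frac34$ and $|D(N_i)|=20,32,48$.

Let $F_0$ be a modular form on $N_0$ of weight $k$, with order at least $a$ along $R$. Let $\mu_i$ be the order of $F_{i-1}$ along $\cD_{\bar v_i}$, and put $F_i=(F_{i-1})_{\bar v_i}$.

Fix $c\in\{2,3\}$. For $i\le c$ let $\beta_i\in D(N_c)$ be the class of the projection of $x_i$. The inverse of the matrix $(b(v_i,v_j))_{i,j\le c}$ is $(\frac12\delta_{ij}+t_c)$, where $t_2=\frac18$ and $t_3=\frac16$. So $b(\beta_i,\beta_j)\equiv-\frac12\delta_{ij}-t_c$. It follows that $2\beta_i\ne0$, and that $\beta_i\ne\pm\beta_j$ for $i\ne j$.

Put $m_c=\frac34-\frac12t_c$, so that $m_2=\frac{11}{16}$ and $m_3=\frac23$. A vector in $\beta_i$ with $q=m_c$ is the projection of a root $r\in N_0$ with $b(r,v_j)=\delta_{ij}$ for $j\le c$. Thus $r\in N_{i-1}$ and $b(r,\bar v_i)=1$. By Lemma~\ref{lem-res}, $F_i$ has order at least $a+\mu_i$ along $r^\perp$, and the later quasi pull-backs keep this zero. So $F_c$ has order at least $a+\mu_i$ along $H(m_c,\beta_i)$.

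The form $F_2$ also has order $\mu_3$ along the orbit of $\cD_{\bar v_3}$, which has degree at least $2.4/2$. Applying \eqref{eq-wt} and \eqref{table} to $F_2$ and $F_3$, we obtain
\begin{align*}
k+\mu_1+\mu_2&\ge18.6a+1.05(2a+\mu_1+\mu_2)+1.2\mu_3,\\
k+\mu_1+\mu_2+\mu_3&\ge18.9a+0.98(3a+\mu_1+\mu_2+\mu_3).
\end{align*}
Adding these gives $2k\ge42.54a$.
\end{proof}

This completes the proofs of Theorem~\ref{thm-uni} and Theorem~\ref{main}. Theorem~\ref{thm-uni} also shows that the three exceptions $d=1,2,4$ in the general type result \cite[Proposition 5.7]{GHS3} for $\TO(L_{A,2d})\backslash\cD(L_{A,2d})$ cannot be removed.

\end{document}
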